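\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\genus}{genus}

\begin{document}

\baselineskip=15pt

\title[The slope gap for pulled back bundles]{Ramified covering maps and the
sharp slope gap for pulled back bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $f:C\longrightarrow D$ be a separable covering of smooth projective curves. The genera
of the intermediate curves define a convex polygon $\Phi_f$, whose first slope $\tau(f)$ is
positive exactly when $f$ is genuinely ramified. Let $E$ be a semistable bundle on $D$, and
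let $Q$ be a quotient bundle of $f^*E$ whose kernel contains no nonzero pulled back
subbundle. In characteristic zero we prove that
$\mu(Q)-\mu(f^*E)\geq\Phi_f(\rk E/\rk Q)$, and that equality is attained for every $f$ and
every ratio of ranks. The same holds in large characteristic, and in all characteristics
if the monodromy is doubly transitive. In the remaining cases we prove the inequality with
the ratio of ranks moved halfway to $1$. This makes quantitative the theorem of Biswas and
Parameswaran that genuinely ramified maps preserve stability.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Fix an algebraically closed field $k$ of characteristic $p\geq 0$, and a separable morphism
$f:C\longrightarrow D$, of degree $d\geq 2$, between irreducible smooth projective curves
over $k$. Recall that $f$ is \emph{genuinely ramified} if it factors through no nontrivial
\'etale cover of $D$. By a theorem of Biswas and Parameswaran \cite[Theorem 1.1]{BP}, this
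happens exactly when $f^*$ takes stable bundles to stable bundles. For such an $f$ and a
stable bundle $E$, the slope of each proper subbundle of $f^*E$ therefore falls short of
$\mu(f^*E)$. The purpose of this paper is to determine by how much.

A subbundle pulled back from $D$ carries no information about $f$, so we divide out such
subbundles. A quotient bundle $Q\neq 0$ of $f^*E$ will be called \emph{faithful} if its
kernel does not contain $f^*F$ for any nonzero subbundle $F\subset E$. This forces
$1\leq \rk E/\rk Q\leq d$.

For a separable covering $u$, denote by $\rho(u)$ half the degree of its ramification
divisor. To each factorization
$C\stackrel{h}{\longrightarrow}X\stackrel{g}{\longrightarrow}D$ of $f$, including the two
trivial ones, attach the point
$$
(\deg g,\ \deg h\cdot\rho(g))\,\in\,{\mathbb R}^2 .
$$
The lower boundary of the convex hull of these points is the graph of a function $\Phi_f$
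on $[1,d]$. It starts at $(1,0)$ with slope
\begin{equation}\label{tau}
\tau(f)\,:=\,\min_{f=g\circ h,\ \deg g>1}\ \frac{\deg h\cdot\rho(g)}{\deg g-1}\, .
\end{equation}
So $f$ is genuinely ramified if and only if $\tau(f)>0$.

Our main result is the following (see Theorem \ref{thm1}, Theorem \ref{thm2} and
Proposition \ref{sharp}).

\begin{theorem}\label{thmi}
Let $E$ be a semistable vector bundle of rank $r$ on $D$, and let $Q$ be a faithful
quotient of $f^*E$ of rank $q$.
\begin{enumerate}
\item If $p=0$, or $p\geq r+d$, or the monodromy group of $f$ is doubly transitive, then
$$
\mu(Q)-\mu(f^*E)\,\geq\,\Phi_f(r/q)\, .
$$

\item For every $f$ and every rational number $x\in[1,d]$, there are $E$ and $Q$ as above
with $r/q=x$ and $\mu(Q)-\mu(f^*E)=\Phi_f(x)$.

\item For all $p$ and $f$, we have
$\mu(Q)-\mu(f^*E)\,\geq\,\Phi_f\big(\frac{r+q}{2q}\big)$.
\end{enumerate}
\end{theorem}

To express this in terms of a subbundle $S\subset f^*E$, let $S^-\subset E$ be the largest
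subbundle with $f^*S^-\subset S$, and let $S^+\subset E$ be the smallest one with
$S\subset f^*S^+$. Set
$$
\delta(S):=\rk S\cdot\mu(f^*E)-\deg S,\qquad
\ell(S):=\max\{\rk S-\rk S^-,\ \rk S^+-\rk S\}.
$$
Thus $\ell(S)=0$ exactly when $S$ is pulled back from a subbundle of $E$.

\begin{corollary}\label{cori}
Let $E$ be semistable, and let $S\subset f^*E$ be a subbundle with $\ell(S)>0$. Under any
of the hypotheses of Theorem \ref{thmi}(1),
$$
\delta(S)\,\geq\,\tau(f)\cdot\ell(S)\, .
$$
For all $p$ and $f$, we have $\delta(S)\geq\tau(f)\cdot\max\{1,\,\ell(S)/2\}$.
\end{corollary}

For example, in characteristic zero a subbundle $S\neq 0$ with $S^-=0$ satisfies
\begin{equation}\label{gap}
\mu(S)\,\leq\,\mu(f^*E)-\tau(f)\, .
\end{equation}
This gap does not depend on $E$ or on the ranks, and it is the best possible for each
individual $f$. The preservation of stability proved in \cite{BP} follows, in every
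characteristic, from the weaker statement that $\delta(S)>0$ when $\tau(f)>0$; our proofs
do not use that theorem. We have not been able to decide whether Theorem \ref{thmi}(1)
holds for all $f$ when $0<p<r+d$.

The main step toward Theorem \ref{thmi}(1) is Proposition \ref{key}. It follows the lower
part of a Harder--Narasimhan polygon through one covering, and we apply it along a tower of
intermediate curves determined by the generic fiber of $f^*E\longrightarrow Q$. This uses
semistability of tensor products. In small characteristic we use instead an ordering of the
sheets of $f$.

The theorem of \cite{BP} has been extended to normal varieties \cite{BDP}, to singular
curves \cite{BKP1}, to orbifold curves \cite{Da}, \cite{BKP2}, and to reflexive twisted
sheaves \cite{PW}. These extensions concern the preservation of stability, and not the size
of the gap. The case $\mu(Q)=\mu(f^*E)$ of Theorem \ref{thmi}, which involves only the zero
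set of $\Phi_f$, goes back to Parameswaran and Subramanian
\cite[Lemma 3.5, Corollary 3.6]{PS}, whose argument was completed in \cite{BP}. When
$E={\mathcal O}_D^{\oplus 2}$, $q=1$ and $f$ has no intermediate curve, Theorem
\ref{thmi}(1) is the Castelnuovo--Severi inequality for $f$ and a pencil on $C$. For line
bundles and $D={\mathbb P}^1$, products of subspaces of function fields were used to bound
splitting types of direct images by Vemulapalli \cite{Ve}, following Bhargava and Lenstra.

\section{Ramification polygon}

All curves are irreducible, smooth and projective over $k$, and a \emph{covering} is a
nonconstant separable morphism of curves. The generic fiber of a vector bundle $W$ is
denoted by $W_\eta$. For a covering $u:X\longrightarrow Y$ we have
$$
\rho(u)\,=\,\genus(X)-1-\deg u\cdot(\genus(Y)-1)\, .
$$
From this and the Riemann--Roch theorem,
\begin{equation}\label{rr}
\rho(g\circ h)=\rho(h)+\deg h\cdot\rho(g),\qquad \deg u_*U=\deg U-\rk U\cdot\rho(u)
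\end{equation}
for composable coverings $g,h$ and any vector bundle $U$ on $X$.

\begin{remark}\label{rem1}
We will use the following known facts. Pullback by a covering $u:X\longrightarrow Y$
preserves semistability, and hence Harder--Narasimhan filtrations; moreover
$\mu_{\max}(u_*{\mathcal O}_X)=0$ \cite[Section 2]{BP}. If $A$ and $B$ are semistable
bundles on a curve, then $A\otimes B$ is semistable provided $p=0$
\cite[Theorem 3.18]{RR} or $p\geq\rk A+\rk B$ \cite{IMP}, \cite{BaP}. (This last statement
reduces to the case of trivial determinants on pulling back by a covering and twisting by
line bundles.)
\end{remark}

From now on $f:C\longrightarrow D$ is a covering of degree $d\geq 2$. Its factorizations
$f=g\circ h$ correspond to the fields between $k(D)$ and $k(C)$.

\begin{definition}
The \emph{ramification polygon} of $f$ is the largest convex function $\Phi_f$ on $[1,d]$
such that $\Phi_f(\deg g)\leq\deg h\cdot\rho(g)$ for every factorization $f=g\circ h$.
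\end{definition}

The function $\Phi_f$ is piecewise linear and nondecreasing, and each of its vertices comes
from a factorization. By \eqref{tau},
\begin{equation}\label{lin}
\Phi_f(x)\,\geq\,\tau(f)(x-1)\, ,
\end{equation}
with equality along the first edge.

A quotient bundle $Q\neq 0$ of $f^*E$ is faithful if and only if the adjoint homomorphism
$E\longrightarrow f_*Q$ is injective. In that case $E_\eta$ is a $k(D)$--subspace of
$Q_\eta$ which spans it over $k(C)$. The next lemma attaches a tower of fields to such a
subspace. Its proof is the submodularity argument of Hamidoune and Petridis from additive
combinatorics; see \cite{Pe}, and \cite{BSZ} for field extensions.

\begin{lemma}\label{tower}
Let $L/K$ be a field extension of degree $d\geq 2$, let $M$ be an $L$--vector space of
dimension $q$, and let $V\subset M$ be a $K$--subspace of dimension $r$ spanning $M$ over
$L$. For $A\subset L$, denote by $AV$ the $K$--span of the products $av$, with $a\in A$ and
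$v\in V$. There are fields
$$
K=H_0\,\subsetneq\, H_1\,\subsetneq\,\cdots\,\subsetneq\, H_m=L,\qquad n_i:=[H_i:K],
$$
and real numbers $0\leq\kappa_1<\cdots<\kappa_m\leq q$ such that
\begin{enumerate}
\item $\dim_{H_{i-1}}(H_iV/AV)\leq\kappa_i\dim_{H_{i-1}}(H_i/A)$ for every
$H_{i-1}$--subspace $A\subset H_i$ containing $1$, and

\item $\sum_{i=1}^m\kappa_i(n_i-n_{i-1})=dq-r$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a $K$--subspace $A\subset L$ containing $1$, put $\nu(A):=\dim_KAV$. Since
$(A+B)V=AV+BV$ and $(A\cap B)V\subset AV\cap BV$, we have
\begin{equation}\label{subm}
\nu(A+B)+\nu(A\cap B)\,\leq\,\nu(A)+\nu(B)\, .
\end{equation}
The lower boundary of the convex hull of the points $(\dim_KA,\,\nu(A))$ is a polygon from
$(1,r)$ to $(d,dq)$. Let $1=n_0<\cdots<n_m=d$ be the abscissas of its vertices, and let
$\kappa_1<\cdots<\kappa_m$ be the slopes of its edges. Then (2) holds. Choose a subspace
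$H_i$ giving the $i$-th vertex; so $H_0=K$ and $H_m=L$.

Take $i\geq 1$. The subspaces giving points of the $i$-th edge are the minimizers of
$\nu(A)-\kappa_i\dim_KA$. By \eqref{subm}, a sum of two minimizers is a minimizer. As $H_i$
is a minimizer of the largest dimension, it contains all the others, and in particular it
contains $H_{i-1}$. For $0\neq a\in H_i$, the subspace $a^{-1}H_i$ contains $1$ and gives
the same point as $H_i$. Hence $a^{-1}H_i=H_i$, which shows that $H_i$ is a field. The
minimality of $H_i$ says that
$$
\nu(H_i)-\nu(A)\,\leq\,\kappa_i(n_i-\dim_KA)\, ,
$$
and dividing by $n_{i-1}$ gives (1).

Finally, $\kappa_1\geq 0$ because $V\subset H_1V$. The $H_{m-1}$--vector space $H_{m-1}V$
spans $M$, so $\nu(H_{m-1})\geq qn_{m-1}$. Since $\nu(L)=qd$, this gives $\kappa_m\leq q$.
\end{proof}

\section{Pullback of vector bundles and the ramification polygon}

Let $W$ be a vector bundle on a curve, and let $G_1,\ldots,G_l$ be the successive quotients
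of its Harder--Narasimhan filtration. For $\theta\in{\mathbb R}$, define
\begin{equation}\label{eps}
\varepsilon_\theta(W)\,:=\,\sum_{j=1}^l\rk G_j\cdot\max\{0,\,\theta-\mu(G_j)\}\, .
\end{equation}
If $W\longrightarrow N$ is a generically surjective homomorphism of vector bundles, then its
image is filtered by quotients of the $G_j$. Consequently,
\begin{equation}\label{eps2}
\deg N\,\geq\,\theta\cdot\rk N-\varepsilon_\theta(W)\, .
\end{equation}
Equality holds for the (possibly zero) quotient of $W$ made up of the $G_j$ of slope less
than $\theta$.

\begin{proposition}\label{key}
Let $u:X\longrightarrow Y$ be a covering of degree $e$, let $U$ be a vector bundle on $X$,
and let $W\subset u_*U$ be a subsheaf. Let $\kappa\geq 0$ be such that
\begin{equation}\label{cod}
\dim_{k(Y)}(U_\eta/AW_\eta)\,\leq\,\kappa\cdot\dim_{k(Y)}(k(X)/A)
\end{equation}
for every $k(Y)$--subspace $A\subset k(X)$ containing $1$. Assume that $p=0$ or
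$p\geq\rk W+e$. Then, for every $\theta\in{\mathbb R}$,
$$
\varepsilon_{e\theta+\rho(u)}(U)\,\leq\, e\cdot\varepsilon_\theta(W)+\kappa\cdot\rho(u)\, .
$$
\end{proposition}

\begin{proof}
Let $0=A_0\subset A_1\subset\cdots\subset A_l=u_*{\mathcal O}_X$ be the Harder--Narasimhan
filtration. Put $a_j:=\rk A_j$ and $\alpha_j:=\mu(A_j/A_{j-1})$. By Remark \ref{rem1}, we
have $\alpha_1=0$, and hence ${\mathcal O}_Y\subset A_1$.

Take a quotient bundle $U'$ of $U$, of rank $q'$. Let $N_j\subset u_*U'$ be the saturation
of the image of the multiplication map $A_j\otimes W\longrightarrow u_*U'$, and put
$b_j:=\rk N_j$. The codimension of a subspace does not increase on passing to a quotient, so
\eqref{cod} gives
\begin{equation}\label{bj}
eq'-b_j\,\leq\,\kappa(e-a_j),\qquad 1\leq j\leq l\, .
\end{equation}
In particular, $N_l=u_*U'$.

There is a generically surjective homomorphism
$(A_j/A_{j-1})\otimes W\longrightarrow N_j/N_{j-1}$. By Remark \ref{rem1}, the
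Harder--Narasimhan filtration of its source is obtained by tensoring that of $W$ with
$A_j/A_{j-1}$. Therefore \eqref{eps} and \eqref{eps2} give
\begin{equation}\label{nj}
\deg(N_j/N_{j-1})\,\geq\,(b_j-b_{j-1})(\theta+\alpha_j)-(a_j-a_{j-1})\,\varepsilon_\theta(W)\, .
\end{equation}
Summing by parts, and using $\alpha_1=0$ and \eqref{bj}, we get
\begin{align*}
\sum_{j=1}^l(b_j-b_{j-1})\alpha_j
&=-\sum_{j=1}^{l-1}(\alpha_j-\alpha_{j+1})(eq'-b_j)\\
&\geq-\kappa\sum_{j=1}^{l-1}(\alpha_j-\alpha_{j+1})(e-a_j)
\,=\,\kappa\deg u_*{\mathcal O}_X\,=\,-\kappa\rho(u)\, .
\end{align*}
Adding the inequalities \eqref{nj}, and using \eqref{rr}, we conclude that
$$
\deg U'-q'\rho(u)\,=\,\deg u_*U'\,\geq\, eq'\theta-\kappa\rho(u)-e\,\varepsilon_\theta(W)\, .
$$
Now choose $U'$ so that $(e\theta+\rho(u))q'-\deg U'=\varepsilon_{e\theta+\rho(u)}(U)$.
\end{proof}

\begin{theorem}\label{thm1}
Let $E$ be any vector bundle of rank $r$ on $D$, and let $Q$ be a faithful quotient of
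$f^*E$ of rank $q$. If $p=0$ or $p\geq r+d$, then
$$
\mu(Q)\,\geq\, d\cdot\mu_{\min}(E)+\Phi_f(r/q)\, .
$$
\end{theorem}

\begin{proof}
Apply Lemma \ref{tower} to the extension $k(C)/k(D)$ and to $V=E_\eta\subset Q_\eta$. Let
$X_i$ be the curve with function field $H_i$, and let
$$
C\stackrel{h_i}{\longrightarrow}X_i\stackrel{g_i}{\longrightarrow}D,\qquad
u_i:X_i\longrightarrow X_{i-1}
$$
be the corresponding coverings. Let $W_i\subset h_{i*}Q$ be the image of $g_i^*E$. It is the
${\mathcal O}_{X_i}$--submodule generated by $E$, and its generic fiber is $H_iV$. We have
$$
W_0=E,\qquad W_m=Q,\qquad \rk W_i\leq r,\qquad W_{i-1}\subset u_{i*}W_i\, .
$$

Write $\mu_0:=\mu_{\min}(E)$, and set
$$
\theta_i:=n_i\mu_0+\rho(g_i),\qquad y_i:=\frac{d}{n_i}\,\rho(g_i)\, .
$$
By \eqref{rr}, we have $\theta_i=\deg u_i\cdot\theta_{i-1}+\rho(u_i)$ and
$y_i-y_{i-1}=\frac{d}{n_i}\rho(u_i)$. In view of Lemma \ref{tower}(1), Proposition
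\ref{key} applies to $W_{i-1}\subset u_{i*}W_i$ with $\kappa=\kappa_i$. After
multiplication by $d/n_i$, it reads
$$
\frac{d}{n_i}\,\varepsilon_{\theta_i}(W_i)\,\leq\,
\frac{d}{n_{i-1}}\,\varepsilon_{\theta_{i-1}}(W_{i-1})+\kappa_i(y_i-y_{i-1})\, .
$$
Since $\varepsilon_{\theta_0}(E)=0$ and $\theta_m=d\mu_0+y_m$, it follows that
\begin{equation}\label{sum}
q(d\mu_0+y_m)-\deg Q\,\leq\,\varepsilon_{\theta_m}(Q)\,\leq\,\sum_{i=1}^m\kappa_i(y_i-y_{i-1})\, .
\end{equation}

Put $\kappa_0:=0$, $\kappa_{m+1}:=q$, and $c_i:=\kappa_{i+1}-\kappa_i\geq 0$ for
$0\leq i\leq m$. Any sequence $z_0,\ldots,z_m$ satisfies
$$
\sum_{i=0}^mc_iz_i\,=\,qz_m-\sum_{i=1}^m\kappa_i(z_i-z_{i-1})\, .
$$
Take for $z_i$ successively $1$, $n_i$ and $y_i$. Using Lemma \ref{tower}(2) and
\eqref{sum}, we get
$$
\sum c_i=q,\qquad \sum c_in_i=r,\qquad \sum c_iy_i\,\leq\,\deg Q-qd\mu_0\, .
$$
As $y_i\geq\Phi_f(n_i)$ and $\Phi_f$ is convex, $\sum c_iy_i\geq q\,\Phi_f(r/q)$. The
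theorem follows.
\end{proof}

\section{Coverings in arbitrary characteristic}

No assumption on $p$ is made in this section.

Let $\pi:Z\longrightarrow D$ be the Galois closure of $f$, with Galois group $\Gamma$. Let
$v_1,\ldots,v_d:Z\longrightarrow C$ be the morphisms with $f\circ v_i=\pi$. Each has degree
$c:=\deg\pi/d$, and $\Gamma$ permutes them transitively; this is the monodromy action. Let
$Z_i\subset Z\times C$ be the graph of $v_i$. For $i\neq j$, define
$$
w_{ij}\,:=\,(Z_i\cdot Z_j)/c\,\geq\,0\, .
$$
These numbers are $\Gamma$--invariant.

A factorization $C\stackrel{h}{\longrightarrow}X\stackrel{g}{\longrightarrow}D$ defines a
partition $P_h$ of $\{1,\ldots,d\}$, with $i\sim j$ if $h\circ v_i=h\circ v_j$. It has
$\deg g$ parts, each of cardinality $\deg h$. By Galois theory, every $\Gamma$--invariant
partition is of this form. The pullback to $Z\times C$ of the graph of $h\circ v_i$ is the
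divisor $\sum_{j\sim i}Z_j$. Its intersection number with $Z_i$ is $\deg v_i^*h^*T_X$, while
$Z_i\cdot Z_i=\deg v_i^*T_C$. Hence
\begin{equation}\label{diff}
\sum_{j\sim i,\ j\neq i}w_{ij}\,=\,2\rho(h),\qquad\text{and in particular}\qquad
\sum_{j\neq i}w_{ij}\,=\,2\rho(f)\, .
\end{equation}

For a partition $P$ of $\{1,\ldots,d\}$, let $|P|$ be the number of parts, and let $w(P)$ be
the sum of the $w_{ij}$ over the unordered pairs $\{i,j\}$ that $P$ separates. The next
lemma uses the standard uncrossing of partitions (compare \cite{Na}).

\begin{lemma}\label{part}
Every partition $P$ satisfies $w(P)\geq d\cdot\Phi_f(|P|)$.
\end{lemma}

\begin{proof}
By \eqref{diff} and \eqref{rr},
$$
w(P_h)\,=\,d(\rho(f)-\rho(h))\,=\,d\cdot\deg h\cdot\rho(g)\, ,
$$
so the lemma holds for $\Gamma$--invariant partitions.

Let $x\longmapsto\alpha x-\gamma$ be the line through an edge of $\Phi_f$; then
$\alpha\geq 0$. It suffices to show that $\Psi(P):=w(P)-d\alpha|P|$ is always at least
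$-d\gamma$. Let $P\wedge P'$ be the coarsest common refinement of $P$ and $P'$, and
$P\vee P'$ their finest common coarsening. Considering one pair $\{i,j\}$ at a time, we see
that
$$
w(P\wedge P')+w(P\vee P')\,\leq\, w(P)+w(P')\, .
$$
The bipartite graph recording which parts of $P$ meet which parts of $P'$ has $|P|+|P'|$
vertices, $|P\wedge P'|$ edges and $|P\vee P'|$ connected components. So
$$
|P\wedge P'|+|P\vee P'|\,\geq\,|P|+|P'|\, .
$$
It follows that if $P$ and $P'$ minimize $\Psi$, then so does $P\wedge P'$. Thus there is a
unique finest minimizer. Being unique, it is $\Gamma$--invariant, and hence the minimum of
$\Psi$ is at least $-d\gamma$.
\end{proof}

Given a numbering of the $v_i$, put
$$
\beta_j\,:=\,\sum_{i<j}w_{ij}\, ,
$$
and let $0=t_1\leq t_2\leq\cdots\leq t_d$ be the numbers $\beta_1,\ldots,\beta_d$ arranged
in increasing order. For a genuinely ramified Galois map, \cite[Lemma 3.4]{BP} provides a
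numbering with $t_2>0$. We bound all the $t_n$ by using the maximum adjacency ordering of
Nagamochi and Ibaraki \cite{NI}.

\begin{lemma}\label{order}
The $v_i$ can be numbered so that $t_n\geq\Phi_f(n)$ for all $1\leq n\leq d$.
\end{lemma}

\begin{proof}
Choose $v_1,v_2,\ldots$ successively, each time making $\beta_j$ as large as possible. Then
\begin{equation}\label{ma}
\sum_{i<j}w_{ij'}\,\leq\,\beta_j\qquad\text{for all }j'\geq j\, .
\end{equation}
Take indices $1=j_1<\cdots<j_n$ with $\beta_{j_a}\leq t_n$ for all $a$. Let $P$ be the
partition of $\{1,\ldots,d\}$ into the $n$ intervals beginning at these indices. By
\eqref{ma}, the total weight joining any one index to the intervals preceding its own is at
most $t_n$. So $w(P)\leq d\,t_n$, and Lemma \ref{part} applies.
\end{proof}

\begin{lemma}\label{direct}
Suppose that some numbering satisfies $t_n\geq\alpha n-\gamma$ for all $n$, where
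$\alpha\geq 0$. Let $U$ be a semistable vector bundle of rank $b$ on $C$, and let
$F\subset f_*U$ be a subsheaf of rank $a\geq 0$. Then
$$
d\cdot\deg F\,\leq\, a\Big(\mu(U)+\gamma-\alpha\,\frac{a+b}{2b}\Big)\, .
$$
\end{lemma}

\begin{proof}
The fiber product $Z\times_DC$ is the divisor $Z_1+\cdots+Z_d$ in $Z\times C$. Its structure
sheaf has a filtration with successive quotients
${\mathcal O}_{Z_j}(-Z_1-\cdots-Z_{j-1})$. Tensor this filtration with the pullback of $U$,
and take the direct image by the finite projection to $Z$. By flat base change we obtain a
filtration of $\pi^*f_*U$. Its $j$-th quotient is $v_j^*U$ tensored with a line bundle of
degree $-c\beta_j$, so it is semistable of slope $c(\mu(U)-\beta_j)$.

Let $a_j$ be the rank of the $j$-th quotient of the induced filtration of $\pi^*F$. Then
$0\leq a_j\leq b$, $\sum a_j=a$, and
$$
d\cdot\deg F\,\leq\, a\mu(U)-\sum_ja_j\beta_j\, .
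$$
Write $\sum_ja_j\beta_j=\sum_na'_nt_n$, where the $a'_n$ are a permutation of the $a_j$. The
partial sums $s_n:=a'_1+\cdots+a'_n$ satisfy $s_n\leq nb$, so
$$
a^2\,=\,\sum_na'_n(s_n+s_{n-1})\,\leq\, b\sum_n(2n-1)a'_n\, .
$$
Thus $\sum_nna'_n\geq a(a+b)/(2b)$, and
$\sum_na'_nt_n\geq\alpha a(a+b)/(2b)-\gamma a$.
\end{proof}

\begin{theorem}\label{thm2}
Let $E$ be any vector bundle of rank $r$ on $D$, and let $Q$ be a faithful quotient of
$f^*E$ of rank $q$. Then
$$
\mu(Q)\,\geq\, d\cdot\mu_{\min}(E)+\Phi_f\Big(\frac{r+q}{2q}\Big)\, .
$$
If the monodromy group of $f$ is doubly transitive, then
$\mu(Q)\geq d\cdot\mu_{\min}(E)+\Phi_f(r/q)$.
\end{theorem}

\begin{proof}
Write $\mu_0:=\mu_{\min}(E)$. We will show that
\begin{equation}\label{line}
\mu(Q)-d\mu_0\,\geq\,\alpha\,\frac{r+q}{2q}-\gamma
\end{equation}
whenever $\alpha$ and $\gamma$ are as in Lemma \ref{direct}. This implies the theorem.
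Indeed, by Lemma \ref{order} we may take the line through any edge of $\Phi_f$, which gives
the first assertion. If $\Gamma$ is doubly transitive, then $f$ has only the trivial
factorizations, so $\Phi_f(x)=\tau(f)(x-1)$ with $\tau(f)=\rho(f)/(d-1)$. Moreover all the
$w_{ij}$ are equal, and by \eqref{diff} their value is $2\tau(f)$. So we may take
$\alpha=\gamma=2\tau(f)$, which gives the second assertion.

To prove \eqref{line}, note that $\gamma\geq\alpha$ because $t_1=0$, and that
$\mu_{\min}(Q)\geq d\mu_0$ by Remark \ref{rem1}. So we may assume that $\alpha>0$. Let
$0=Q_0\subset\cdots\subset Q_l=Q$ be the Harder--Narasimhan filtration. Regarding $E$ as a
subsheaf of $f_*Q$, put
$$
E_i:=E\cap f_*Q_i,\qquad F_i:=E_i/E_{i-1}\,\subset\, f_*(Q_i/Q_{i-1})\, .
$$
Let $r_i$ and $q_i$ be the ranks of $F_i$ and $Q_i/Q_{i-1}$, and set
$$
\lambda_i:=\mu(Q_i/Q_{i-1})-d\mu_0+\gamma-\frac{\alpha}{2},\qquad
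z_i:=\frac{\alpha r_i}{2q_i}\, .
$$
Then $\lambda_1>\cdots>\lambda_l>0$, and Lemma \ref{direct} says that
\begin{equation}\label{fi}
d(\deg F_i-r_i\mu_0)\,\leq\, r_i(\lambda_i-z_i)\, .
\end{equation}
For each $j$ we have $\sum_{i\geq j}(\deg F_i-r_i\mu_0)\geq 0$, because $E/E_{j-1}$ is a
quotient of $E$. The numbers $1/\lambda_i$ are positive and increasing, so summation by parts
gives $\sum_i(\deg F_i-r_i\mu_0)/\lambda_i\geq 0$. Combine this with \eqref{fi} and with the
inequality $z(\lambda-z)/\lambda\leq\lambda-z$, valid for $\lambda>0$. We obtain
$$
0\,\leq\,\sum_iq_i\,\frac{z_i(\lambda_i-z_i)}{\lambda_i}\,\leq\,\sum_iq_i(\lambda_i-z_i)
\,=\,\deg Q-qd\mu_0+q\gamma-\frac{\alpha(r+q)}{2}\, ,
$$
which is \eqref{line}.
\end{proof}

The next proposition removes the loss in Theorem \ref{thm2} when $E$ is semistable and
$r-q=1$. It is an analog of Silverman's lower bound for a height in terms of a discriminant
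\cite{Si}.

\begin{proposition}\label{cs}
Let $E$ be a semistable vector bundle on $D$, and let $S\subset f^*E$ be a subbundle which is
not the pullback of a subbundle of $E$. Then $\delta(S)\geq\tau(f)$.
\end{proposition}

\begin{proof}
The subspace $S_\eta$ is a $k(C)$--valued point of a Grassmannian of $E_\eta$. The residue
field of its image defines a factorization $f=g\circ h$, with $\deg g>1$, such that
$S=h^*S'$ for a subbundle $S'\subset g^*E$. We have $\delta(S)=\deg h\cdot\delta(S')$. By
\eqref{tau}, it therefore suffices to prove that $\delta(S)\geq\rho(f)/(d-1)$ when this
residue field is $k(C)$. In that case the subbundles $S_i:=v_i^*S\subset\pi^*E$ are distinct.

For a vector bundle $F$ on $Z$, write $\delta_Z(F):=\rk F\cdot\mu(\pi^*E)-\deg F$. This is
additive in exact sequences, and nonnegative on subsheaves of $\pi^*E$. Fix $i\neq j$, and let
$\Delta\subset Z$ be the effective divisor on which $v_i$ and $v_j$ coincide; its degree is
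$cw_{ij}$. The homomorphism $S_i\longrightarrow\pi^*E/S_j$ is nonzero, and it vanishes on
$\Delta$. Let $I$ be its image. As $I$ is a quotient of $S_i$, we have
$\delta_Z(I)\leq\delta_Z(S_i)$. As $I(\Delta)$ is a subsheaf of $\pi^*E/S_j$, we have
$\delta_Z(I(\Delta))\geq-\delta_Z(S_j)$. Hence
$$
cw_{ij}\,\leq\,\rk I\cdot\deg\Delta\,=\,\delta_Z(I)-\delta_Z(I(\Delta))\,\leq\,2c\,\delta(S)\, .
$$
Summing over $j\neq i$ and using \eqref{diff}, we get $\rho(f)\leq(d-1)\delta(S)$.
\end{proof}

\section{Characterization of the ramification polygon}

We now show that no point of the polygon can be raised. The examples are direct images of
line bundles without cohomology, a familiar source of semistable bundles (see, for instance,
\cite[Lemma 5.1]{BKP3}).

\begin{proposition}\label{sharp}
Let $p$ be arbitrary. For every rational number $x\in[1,d]$, there are a semistable vector
bundle $E$ on $D$ and a faithful quotient $Q$ of $f^*E$ such that
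$$
\rk E/\rk Q\,=\,x\qquad\text{and}\qquad\mu(Q)-\mu(f^*E)\,=\,\Phi_f(x)\, .
$$
\end{proposition}

\begin{proof}
First let $x$ be the abscissa of a vertex of $\Phi_f$, given by a factorization
$C\stackrel{h}{\longrightarrow}X\stackrel{g}{\longrightarrow}D$. A general line bundle
${\mathcal L}$ on $X$ of degree $\genus(X)-1$ has $H^0({\mathcal L})=H^1({\mathcal L})=0$.
Put $E:=g_*{\mathcal L}$ and $Q:=h^*{\mathcal L}$. Then $\chi(E)=0$, while every subsheaf
$F\subset E$ has $H^0(F)=0$, and hence $\chi(F)\leq 0$. So $E$ is semistable, of rank $x$ and
slope $\genus(D)-1$. The surjection $g^*g_*{\mathcal L}\longrightarrow{\mathcal L}$ makes $Q$
a quotient of $f^*E$. It is faithful because
$g_*{\mathcal L}\longrightarrow g_*h_*h^*{\mathcal L}$ is injective. We have
$$
\mu(Q)-\mu(f^*E)\,=\,\deg h\cdot(\genus(X)-1)-d(\genus(D)-1)\,=\,\deg h\cdot\rho(g)\,=\,\Phi_f(x)\, .
$$

In general, write $x=(ax_1+bx_2)/(a+b)$, where $x_1$ and $x_2$ are the abscissas of two
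adjacent vertices, and $a,b$ are nonnegative integers. Let $(E_1,Q_1)$ and $(E_2,Q_2)$ be the
pairs just constructed for these vertices. Since $\mu(E_1)=\mu(E_2)$, the bundle
$E:=E_1^{\oplus a}\oplus E_2^{\oplus b}$ is semistable. The faithful quotient
$Q:=Q_1^{\oplus a}\oplus Q_2^{\oplus b}$ has the required slope, because $\Phi_f$ is linear on
$[x_1,x_2]$.
\end{proof}

Theorem \ref{thm1}, Theorem \ref{thm2} and Proposition \ref{sharp} prove Theorem \ref{thmi}.
In particular, the polygon can be read off from the pulled back bundles:

\begin{theorem}\label{thm3}
Assume that $p=0$, or that the monodromy group of $f$ is doubly transitive. For every rational
number $x\in[1,d]$,
$$
\Phi_f(x)\,=\,\min\,\big(\mu(Q)-\mu(f^*E)\big)\, ,
$$
where the minimum is over all semistable vector bundles $E$ on $D$ and all faithful quotients
$Q$ of $f^*E$ with $\rk E/\rk Q=x$.
\end{theorem}

\begin{proof}[Proof of Corollary \ref{cori}]
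The bundle $Q:=f^*E/S$ is a faithful quotient of $f^*(E/S^-)$, and
$\mu_{\min}(E/S^-)\geq\mu(E)$. Under any of the hypotheses of Theorem \ref{thmi}(1), Theorems
\ref{thm1} and \ref{thm2}, together with \eqref{lin}, give
$$
\delta(S)\,=\,\rk Q\cdot\big(\mu(Q)-\mu(f^*E)\big)\,\geq\,
\tau(f)\big(\rk(E/S^-)-\rk Q\big)\,=\,\tau(f)(\rk S-\rk S^-)\, .
$$
The annihilator $S^\perp\subset f^*E^*$ satisfies $\delta(S^\perp)=\delta(S)$ and
$(S^\perp)^-=(S^+)^\perp$. The same inequality for $S^\perp$ is therefore
$\delta(S)\geq\tau(f)(\rk S^+-\rk S)$. This proves the first assertion.

For arbitrary $p$ and $f$, the first part of Theorem \ref{thm2} gives these two inequalities
with $\tau(f)/2$ in place of $\tau(f)$, and Proposition \ref{cs} gives $\delta(S)\geq\tau(f)$.
\end{proof}

\begin{remark}
Take $x>1$ on the first edge of $\Phi_f$ in Proposition \ref{sharp}. The kernel $S$ of
$f^*E\longrightarrow Q$ is then nonzero, with $S^-=0$ and $\delta(S)=\tau(f)\cdot\rk S$. So
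equality in \eqref{gap} is attained for every $f$.
\end{remark}

\begin{corollary}\label{maxsub}
Let $p$ be arbitrary, and let $E$ be a semistable vector bundle on $D$. If $E$ has a subbundle
$F$ of rank $s$ with
$$
d\,(s\mu(E)-\deg F)\,<\,\tau(f)\, ,
$$
then every subbundle of $f^*E$ of rank $s$ and maximal degree is the pullback of a subbundle of
$E$. If $E$ is stable and $f$ is genuinely ramified, then $f^*E$ is stable.
\end{corollary}

\begin{proof}
A subbundle $S\subset f^*E$ of rank $s$ and maximal degree has
$\delta(S)\leq\delta(f^*F)<\tau(f)$, so it is a pullback by Proposition \ref{cs}.

For the second assertion, which is \cite[Theorem 4.4]{BP}, let $S$ be a nonzero proper
subbundle of $f^*E$. If $S$ is a pullback, then $\delta(S)>0$ by the stability of $E$.
Otherwise $\delta(S)\geq\tau(f)>0$.
\end{proof}

\end{document}
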